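\documentclass[twocolumn,notitlepage,prb,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\req}[1]{Eq.~(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Memory effects, world line percolation, and the correction to Mott's law in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pauli principle correlates the occupations of the sites that carry a hopping current. An approximate treatment of these correlations has predicted that, in two dimensions, Mott's exponent $(T_0/T)^{1/3}$ is accompanied by a second term proportional to $(T_0/T)^{25/129}$. We study the full many-electron master equation, without decoupling any correlation function, and prove that the logarithm of the conductivity differs from $-(T_*/T)^{1/3}$ by at most a constant times $(T_*/T)^{1/6}\ln^2(T_*/T)$. The predicted term is therefore absent. The temperature $T_*$ is fixed by a percolation problem for the world lines of electrons and holes, and the remainder is controlled by a bound on the correlation length of this problem.
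\end{abstract}

\maketitle

\section{Introduction}

At low temperature, electrons in a strongly disordered film move by hopping between localized states. If the long range Coulomb interaction is screened, the conductivity follows Mott's law,\cite{Mott} $\ln\sigma\simeq-(T_0/T)^{1/3}$. The usual derivation replaces the electron system by the Miller--Abrahams resistor network\cite{MA} and finds the percolation threshold of that network.\cite{AHL,SE}

The network is a mean-field approximation: it ignores that a hop leaves behind an empty site to which the electron can return.\cite{Richards} Agam and Aleiner\cite{AA} included this memory effect at the level of pair correlations. They argued that it splits the network into weakly coupled electron and hole parts, and obtained for two dimensions
\be
\sigma=B(T)\exp\left[-\left(\frac{T_0}{T}\right)^{1/3}+\alpha_2\left(\frac{T_0}{T}\right)^{25/129}\right],
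\label{old}
\ee
where $B(T)$ is a power of $T$ and $\alpha_2$ is of order one.

Kinetic equations for correlations of all orders were later formulated in Ref.~\onlinecite{SB}. On the rigorous side, bounds of Mott's form were proved for the random walk associated with the network,\cite{FSS,FM} and Faggionato\cite{Fag} determined the constant in the exponent. These theorems concern the mean-field model and its leading term, so they cannot test \req{old}.

Here we prove the following for the exact many-electron conductivity of the model defined in Sec.~\ref{model}. There are numbers $\lambda_*$ and $C$ such that, at all sufficiently low temperatures,
\be
\left|\ln\frac{T\sigma}{e^2\nu}+\left(\frac{T_*}{T}\right)^{1/3}\right|
\le C\left(\frac{T_*}{T}\right)^{1/6}\ln^2\frac{T_*}{T},
\label{main}
\ee
with $T_*=4\lambda_*/(\rho\xi^2)$. Here $\rho$ is the density of states, $\xi$ the localization length, and $\nu$ the attempt frequency. The number $\lambda_*$ is a percolation threshold, given by \req{limit}. The point of \req{main} is the size of the remainder. Since $1/6<25/129$, it shows that \req{old} cannot hold as $T\to0$ with $\alpha_2\ne0$, whatever the value of $T_0$.

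Section~\ref{qual} explains the result in physical terms. In Sec.~\ref{network} we bound the conductivity from both sides in terms of a percolation problem. In Sec.~\ref{perc} we estimate the width of its critical region and derive \req{main}. Section~\ref{concl} states what remains open, and two appendices supply geometric steps of the proof. Throughout, electrons are spinless and interact only through the Pauli principle.

\section{Qualitative explanation}
\label{qual}

This section is heuristic, and the proof does not rely on it. Let $\beta\gg1$ denote Mott's exponent, and measure energies in units of $\beta T$, the width of the band of sites that carry the current.

If a fraction $\eta$ of the sites couples the electron and hole networks, the scaling argument of Ref.~\onlinecite{AA} lowers the exponent by about $\beta\eta^{1/\gamma}$, with $\gamma=43/18$. In that work the coupling sites lie within $T$ of the Fermi level. Then $\eta=1/\beta$, and the gain $\beta^{25/43}$ is the second term of \req{old}.

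However, a site of energy $\eta\gg1/\beta$ can also couple the networks. An electron arrives there, waits while a hole is brought up, and recombines with it. The waiting adds only about $\beta\eta$ to the exponent. Since $\gamma>1$, the gain exceeds this cost for small $\eta$, and the best $\eta$ does not depend on temperature. The coupling thus belongs in the leading term.

To count all such processes, we regard a hole as an electron moving backward in time.\cite{Feynman} Any history then splits into world lines, which turn around in time when a pair is created or annihilated. A hop is paid for by its length and by the energies of \emph{all} the excitations present on its world line at that moment. Conduction sets in when world lines of bounded cost percolate.

In the proof, sites of energy below $\delta$ are treated as free waiting places, which changes the exponent by about $\beta\delta$. We also stay at a distance of roughly $\delta$ from the threshold, where the logarithm of the correlation length is shown to be at most of order $1/\delta$, up to logarithms. The total error $\beta\delta+1/\delta$ is smallest at $\delta=\beta^{-1/2}$. This gives the power $1/6$ in \req{main}.

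\section{Memory effects and the many-electron network}
\label{network}

\subsection{The model and its exact conductivity}
\label{model}

The sites $(\mathbf r_i,\epsilon_i)$ form a Poisson process of density $\rho$ per unit area and energy. The positions lie on a square torus, and the energies in a band $|\epsilon|\le W$ around the Fermi level. An electron hops from $i$ to an empty site $j$ at the rate
\be
\frac1{\tau_{i\to j}}=\nu\exp\left[-\frac{2r_{ij}}{\xi}-\frac{\max(\epsilon_j-\epsilon_i,0)}{T}\right].
\ee
For any $\lambda>0$ put
\be
b=\left(\frac{4}{\rho\xi^2T}\right)^{1/3},\qquad \beta=\lambda^{1/3}b,
\label{units}
\ee
and measure lengths in units of $\beta\xi/2$ and energies in units of $\beta T$. The density of sites becomes $\lambda$, which we are thus free to choose. At low temperature the half-width of the band lies between $2$ and $\beta^3$.

A site is \emph{excited} if it is occupied with $\epsilon_i>0$ or empty with $\epsilon_i<0$. In the equilibrium measure $\mu$ the sites are excited independently, with probabilities $1/(1+e^{\beta|\epsilon_i|})$. A hop $h$ of length $r_h$, from a configuration $n$ to a configuration $n'$, has the weight
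\be
w_h=e^{-\beta r_h}\min\{\mu(n),\mu(n')\}.
\ee
Let $X_h$ be its displacement along the $x$ axis, and let $\nabla_hF=F(n')-F(n)$. On a torus of side $\Lambda$, the Green--Kubo conductivity has the standard variational form\cite{Spohn}
\be
\begin{split}
&\frac{T\sigma_\Lambda}{e^2\nu}=\frac{\D_{\min}}{\Lambda^2},\qquad \D_{\min}=\min_F\D(F),\\
&\D(F)=\sum_h w_h\,(X_h+\nabla_hF)^2 ,
\end{split}
\label{dirichlet}
\ee
where a hop and its reverse are counted once. Restricting $F$ to linear functions of the occupations gives the Miller--Abrahams network. We impose no restriction.

We denote by $\sigma$ any limit point, as $\Lambda\to\infty$, of the disorder average of $\sigma_\Lambda$. The quantity $g=T\sigma/(e^2\nu)$ does not depend on the choice of $\lambda$.

\subsection{The graph of links}

Let $\delta$ be a small negative power of $2$, and let $\ell=\delta^{-8}$. Let $L$ be the smallest power of $2^{10}$ with
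\be
\ln L\ge A\,\delta^{-1}\ln^2(1/\delta),
\label{L}
\ee
where the constant $A$ is fixed in Sec.~\ref{sharp}. The density $\lambda$ stays in a fixed compact subinterval of $(0,\infty)$. The letters $C$ and $c$ denote positive constants independent of $\delta$, $\beta$ and $\Lambda$.

Divide the plane into \emph{pixels} of side $\delta$. A \emph{cell} is a pixel times an energy interval between consecutive multiples of $\delta^2$. We round positions to pixel centers, round $|\epsilon|$ down to a multiple of $\delta^2$, and mark rounded distances and energies by a tilde. A site or cell is \emph{soft} if $|\epsilon|<\delta$ and \emph{hard} otherwise. A pixel is soft if it contains a soft site.

A \emph{link} is a sequence $v_0,\dots,v_m$. Its ends are soft pixels. The other $v_k$ are hard cells that contain a site, and their positions form a set of diameter at most $\ell$. We require that distinct times $t_1,\dots,t_m$ can be assigned to the hops $v_{k-1}\to v_k$ with two properties. First, for $0<k<m$,
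\be
\begin{split}
t_k<t_{k+1}&\quad\text{if $v_k$ is above the Fermi level},\\
t_k>t_{k+1}&\quad\text{if $v_k$ is below it}.
\end{split}
\ee
Second, let $I_k$ be the interval between $t_k$ and $t_{k+1}$, and let $U(t)=\sum_{k:\,t\in I_k}\tilde\epsilon(v_k)$. Then every hop obeys
\be
\tilde r(v_{k-1},v_k)+\max\{U(t_k-0),U(t_k+0)\}\le1 .
\label{cost}
\ee

Reversing both the sequence and the time gives another link. Links are therefore the edges of an undirected graph $\G$ on the soft pixels. We draw a link as a polygonal curve, whose diameter is less than $2\ell$. The graph grows when sites are added, it depends only on cells with $\tilde\epsilon\le1$, and its law has the symmetries of the square lattice. We need two further properties.

\begin{itemize}
\item[(i)] \emph{Crossing links can be glued.} If the pixel of an interior $v_k$ is soft, cutting the link there gives two links, because $U$ can only decrease. Suppose now that two links intersect. Each has a $v_k$ within distance $1/2$ of the intersection. If these two pixels become soft, they coincide or are joined by a one-hop link, so the two links lie in one cluster.

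Raising $\lambda$ by $\delta$ adds independent sites; we call this \emph{sprinkling}. It puts a soft site into a given pixel with probability $1-e^{-2\delta^4}\ge\delta^4$. Hence any $j$ given intersections are all glued with probability at least $\delta^{8j}$. Intersections at mutual distances at least $2$ are glued independently.

\item[(ii)] \emph{Links respect the Pauli principle after shortening.} Suppose $v_k=v_l$, with $0<k<l<m$, and the closures of $I_k$ and $I_l$ meet. Delete the hops $k+1,\dots,l$. The times $t_k$ and $t_{l+1}$ have the required order, and the interval between them lies in the union of the two closures, so \req{cost} persists. After repeating this, no cell is used twice at the same time.

Choose the leftmost soft site of each soft pixel, and the leftmost site of each hard cell, as its \emph{representative}. Let the representative of $v_0$ be occupied, that of $v_m$ empty, and the interior ones unexcited. Performed in time order, the hops are then all allowed, and $v_k$ is excited exactly during $I_k$. Their net effect is to move one electron from $v_0$ to $v_m$. At most $1/\delta$ hard sites are excited at once, so undoing the rounding adds at most $3\delta$ to the left side of \req{cost}.
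\end{itemize}

Let $\|\cdot\|$ be the maximum norm. A \emph{$k$-ring} of size $s$ about $z$ is a family of links that is connected in $\G$, lies in the annulus $s\le\|x-z\|\le2s$, and meets every curve crossing this annulus in $k$ points at mutual distances at least $2$.

Take two $k$-rings whose centers $z,z'$ differ by $3s/2$ along an axis. The second ring meets that axis both within $s/2$ of $z$ and farther than $2s$ from $z$. It therefore contains a curve crossing the first annulus. Thus \emph{neighboring $k$-rings intersect in $k$ separated points}.

The two sides of the transition are described by the following conditions.
\begin{itemize}
\item[(a)] For all $k\ge1$, a given square of side $L^4$ meets a cluster of diameter at least $kL^4$ with probability at most $Ce^{-k}$.
\item[(b)] For some $s\in[L,L^5]$, a $\delta^{-9}$-ring of size $s$ exists about a given pixel with probability at least $1-\delta$.
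\end{itemize}
In the rest of this section we assume
\be
20\,\delta^{-1}\ln L\le\beta\le\delta^{-3},
\label{range}
\ee
and prove that
\begin{align}
\ln g&\le-\beta+C\beta\delta&&\text{if (a) holds at }\lambda+\delta,\label{upper}\\
\ln g&\ge-\beta-C\beta\delta&&\text{if (b) holds at }\lambda-\delta.\label{lower}
\end{align}
Condition (a) survives a decrease of $\lambda$, and (b) an increase. By an adjustment of $\lambda$ that vanishes as $\Lambda\to\infty$, we may therefore take $\Lambda$ to be a multiple of any fixed length.

\subsection{The upper bound}

Let $F$ minimize \req{dirichlet}, and put $J_h=w_h(X_h+\nabla_hF)$, with each hop oriented so that $J_h\ge0$. This flow on the space of configurations has zero divergence, and
\be
\D_{\min}=\sum_hJ_hX_h=\sum_hJ_h^2/w_h .
\label{flow}
\ee
Write $J$ as a positive combination of directed simple cycles, and regard each cycle as a history repeated periodically in time.

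Consider a hop of a cycle that brings an electron to site $j$. If $\epsilon_j>0$, define its successor as the next hop that leaves $j$. If $\epsilon_j<0$, define it as the previous hop that left $j$. In both cases $j$ is excited between the two hops. Arrivals at $j$ and departures from $j$ alternate, so the successor map permutes the hops of the cycle. Its orbits are closed walks, the \emph{world lines}. Their displacements add up to that of the cycle.

Now sprinkle auxiliary sites, which take no part in the dynamics, and build $\G$ from the real and auxiliary sites together. For a hop $h$, let $H$ be the total rounded energy of the excited hard sites within $2\ell$ of either of its ends. We call the hop
\begin{itemize}
\item \emph{costly} if $\tilde r_h+H>1$ just before or just after it;
\item \emph{exposed} if its world line, followed from the arrival site, visits at least $\ell$ distinct pixels, and none of the first $\ell$ contains an auxiliary soft site.
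\end{itemize}
A hop is \emph{bad} if it is costly or exposed. The cycles do not depend on the auxiliary sites. So a given hop of a given cycle is exposed with probability at most $e^{-2\delta^4\ell}\le e^{-2\beta}$.

Take a run of hops, none of them bad, along a world line, and cut it at every visit to a soft pixel. The steps have $\tilde r\le1$. The interior sites of each piece are hard and occupy fewer than $\ell$ pixels, so their diameter is at most $\ell$. With the actual times of the hops, $U\le H$ at each hop of the piece. Hence every piece between two cuts is a link.

Let $D_h$ be the largest diameter of a cluster that comes within $2\ell$ of an end of $h$. A bad hop $h$ and the run that follows it produce a displacement of at most
\be
R_h=r_h+D_h+3\ell .
\ee
A world line with no bad hop has zero displacement unless some cluster winds around the torus.

By (a), the probability that some cluster reaches diameter $\Lambda/4$ vanishes as $\Lambda\to\infty$. This event contributes nothing to $g$, because $\D_{\min}\le\D(0)$ and the mean square of $\D(0)$ is $O(\Lambda^4)$. We exclude it. Let $\phi_h$ be the fraction of $J_h$ carried by cycles in which $h$ is bad. Then $\D_{\min}\le\sum_hJ_h\phi_hR_h$, and \req{flow} with the Cauchy--Schwarz inequality gives
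\be
\D_{\min}\le\sum_hw_h\,\phi_h^2R_h^2 .
\label{CS}
\ee

Fix a pair of sites at distance $r$. All the hops between them have total weight at most $e^{-\beta r}$. For a hop that is not costly, the average of $\phi_h^2R_h^2$ over the auxiliary sites is at most $e^{-\beta}$ times the root mean square of $R_h^2$.

For the costly hops put $\theta=30\,\delta^{-1}\ln(1/\delta)$. Each hard site contributes a factor of at most $1+e^{-\theta\delta}=1+\delta^{30}$ to the equilibrium average of $e^{(\beta-\theta)H}$. Chebyshev's inequality then gives
\be
\begin{split}
\sum_{\rm costly}w_h&\le e^{-\beta r}\mu(H>1-\tilde r)\\
&\le\exp\left[\delta^{30}N-\theta r-(\beta-\theta)(1-2\delta)\right],
\end{split}
\ee
where $N$ counts the sites within $2\ell$ of the pair.

The mean of $N$ is at most $C\ell^2\beta^3\le C\delta^{-25}$, so $\exp(\delta^{30}N)$ has bounded moments. By (a), so does $D_h/L^4$. Group the pairs in \req{CS} by the unit squares that contain their sites, and average using H\"older's inequality. The sum over distances converges, and
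\be
g\le\delta^{-C}L^8e^{-(\beta-\theta)(1-2\delta)} .
\ee
Since $\theta\le\ln L\le\beta\delta/20$, this is \req{upper}.

\subsection{The lower bound}

We compare the dynamics with an exclusion process that has no site disorder. The comparison uses paths in configuration space, as in Refs.~\onlinecite{DSC,Quastel}.

Mark each soft representative \emph{active} with probability $2/(1+e^{\beta|\epsilon|})$. Give an active site the occupation $0$ or $1$ with equal probabilities, and leave an inactive one unexcited. All other sites have their equilibrium occupations. This reproduces $\mu$. Given everything else, the occupations of the active sites are independent fair coins; we write $\langle\cdots\rangle$ for the average over them.

View the sample as one of density $\lambda-\delta$ followed by a sprinkling. Cover the torus by an $\mathcal N\times\mathcal N$ lattice of spacing $3s/2$. About each lattice point choose, by a fixed local rule, a $\delta^{-9}$-ring of the unsprinkled sample, if there is one. Choose one active vertex of this ring, if there is one, as the \emph{node} of the lattice point.

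A lattice bond $B$ is \emph{good} if both rings and both nodes exist, the sprinkling glues the rings, and all hard representatives within distance $3s$ of $B$ are unexcited. Each requirement fails with small probability:
\begin{itemize}
\item A ring is missing with probability at most $\delta$.
\item The rings stay unglued with probability at most $(1-\delta^8)^{\delta^{-9}}\le e^{-1/\delta}$.
\item A ring has at least $s/(2\ell)$ vertices. Given the graph, the energies of their representatives are independent and uniform in $(-\delta,\delta)$, so each is active with probability at least $1/\beta$. The node is missing with probability at most $e^{-s/(2\ell\beta)}$.
\item Some hard representative is excited with probability at most $Cs^2\delta^{-4}e^{-\beta\delta}\le L^{-9}$.
\end{itemize}
Bonds more than a fixed number of spacings apart are independent.

Cut the torus into a cylinder that wraps in the $x$ direction. By the Peierls estimate, with probability tending to one, every dual path from bottom to top crosses at least $\mathcal N/2$ good bonds. Label each face by the least number of good bonds crossed in reaching it from the bottom. The boundaries of the sets of faces with label at most $j$, for $0\le j<\mathcal N/2$, consist of good bonds and are edge-disjoint. Each is a union of oriented loops with total winding number one.

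Let a good bond $B$ have nodes $a,a'$, with displacement $x_B$ from $a$ to $a'$ along the $x$ axis. Let $n^{aa'}$ be $n$ with the two occupations exchanged, and define
\be
Y_B=(n_a-n_{a'})\left[F(n^{aa'})-F(n)\right]+(n_a-n_{a'})^2x_B .
\ee
The exchange preserves $\langle\cdots\rangle$, so
\be
\langle Y_B\rangle=\tfrac12x_B-2\langle(n_a-n_{a'})F\rangle .
\ee
The last term cancels around every loop, so $\langle Y_B\rangle$ sums to $\Lambda/2$ along each boundary. There are $2\mathcal N^2$ bonds in all, and the Cauchy--Schwarz inequality yields
\be
\sum_{B\ \rm good}\langle Y_B^2\rangle\ge\Lambda^2/32 .
\label{Y}
\ee

It remains to carry out the exchange by real hops. Say $n_a=1$ and $n_{a'}=0$. Join the nodes by a self-avoiding path $a=a_0,\dots,a_p=a'$ of $\G$ within the glued rings. If the electron is at $a_i$ and the next empty site of the path is $a_j$, use property (ii) to perform
\[
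a_{j-1}\to a_j,\quad a_{j-2}\to a_{j-1},\quad\dots,\quad a_i\to a_{i+1}.
\]
The net effect is to move the electron from $a_i$ to $a_j$. Repeating this brings it to $a'$.

Every configuration on the way differs from $n$ at no more than five soft sites: $a_0$, $a_i$, $a_j$, and the ends of the current link. It also differs at no more than $1/\delta$ hard representatives, all on one link. Therefore every hop used has
\be
w_h\ge\mu(n)\,e^{-\beta(1+8\delta)} .
\ee
For a given $B$, the number of possible sets of differences is at most
\be
Q=(Cs^2\delta^{-2})^6\,(C\ell^2\delta^{-4})^{1/\delta}\le L^C .
\ee

Erase the loops from this sequence of configurations. It then has at most $Q$ hops, and $|Y_B|=|\sum_h(X_h+\nabla_hF)|$, with the sum over these hops. A given hop is used by a bounded number of bonds $B$ and, for each of them, by at most $Q$ initial configurations. Averaging over occupations and marks, we find in every sample
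\be
\overline{\sum_{B\ \rm good}Y_B^2}\le CQ^2e^{\beta(1+8\delta)}\,\D(F).
\ee
Take $F$ to be the minimizer and use \req{Y}. This gives $g\ge cQ^{-2}e^{-\beta(1+8\delta)}$, which is \req{lower}.

\section{Percolation of links and the temperature dependence}
\label{perc}

We now show that, with $\Delta=C\delta\ln(1/\delta)$,
\be
\text{either (a) holds at }\lambda,\text{ or (b) holds at }\lambda+\Delta .
\label{alternative}
\ee
The usual planar arguments do not apply directly, because links can cross without being connected. Gluing by sprinkling, as in Ref.~\onlinecite{BT}, succeeds only with probability $\delta^8$ at each crossing. We therefore alternate two steps: one restores the probability lost in gluing, and the other doubles the number of crossings.

Call a ring of size $s$ \emph{thin} if it satisfies the definition for the annulus $1.2s\le\|x-z\|\le1.8s$. Appendix~\ref{appA} provides the starting point. If (a) fails at $\lambda$, then for some $s\in[L,1000L^4]$ a thin $1$-ring exists at density $\lambda+\delta$ with probability at least $\delta^{C_0}$. The constant $C_0$ does not depend on $A$.

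\subsection{The sharp threshold}
\label{sharp}

Suppose that $s\ge L$, and that a thin $k$-ring of size $s$ has probability at least $\delta^{C_0}$. We claim that after one sprinkling a $k$-ring of size $s$ has probability at least $1-\delta$. The argument follows the use of a torus by Bollob\'as and Riordan\cite{BR} and of symmetry by Friedgut and Kalai.\cite{FK} A related application to correlation lengths is Ref.~\onlinecite{DKT}.

We need Talagrand's inequality (Corollary 1.2 of Ref.~\onlinecite{Tal}). Consider finitely many independent variables, each equal to $1$ with probability $p\le1/2$ and to $0$ otherwise. Let $P$ be the probability of an increasing event. Let $\pi_i$ be the probability that the event occurs but is destroyed by setting variable $i$ to $0$. Then
\be
p\frac{dP}{dp}=\sum_i\pi_i\ \ge\ c\,P(1-P)\,\frac{\ln(1/\max_i\pi_i)}{\ln(1/p)},
\label{talagrand}
\ee
where the equality is Russo's formula and $c$ is universal.

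Apply this on a torus of side $10s$ to the event that a thin $k$-ring exists about some pixel. The variables record which cells contain a site, so $p=1-e^{-\lambda\delta^4}$. By translation invariance, each value $\pi_i$ is shared by at least $s^2$ cells. Hence either $\sum_i\pi_i\ge s$ or $\max_i\pi_i\le1/s$. In both cases
\be
\frac{d}{d\lambda}\ln\frac{P}{1-P}\ge\frac{c\ln s}{\ln(1/\delta)}\ge\frac{cA}{\delta}\ln\frac1\delta .
\ee
We fix $A$ so large that one sprinkling raises $P$ from $\delta^{C_0}$ to $1-\delta^{2500}$.

A thin ring is an ordinary ring about the nearest of $2500$ grid points of spacing $s/5$. The corresponding $2500$ events are increasing and equally likely. By Harris' inequality,\cite{Grimmett} the probability that all of them fail is at least the product of the individual probabilities. So each fails with probability at most $\delta$, as claimed.

\subsection{Doubling the number of crossings}

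Suppose that $k$-rings of size $s$ have probability at least $1-\delta$. Consider the points of the lattice $(3s/2)\mathbb Z^2$ on the contours $\|x\|=81s$ and $\|x\|=99s$, and on a segment of the axis joining them. Their number is an absolute constant. With probability at least $1/2$ there is a $k$-ring about each of them.

Neighboring rings intersect, so one sprinkling glues them all with probability at least $\delta^C$. The resulting family lies in the annulus $72s\le\|x\|\le108s$. A curve crossing this annulus passes through the inner square of some ring on each contour, and so meets the family in $2k$ separated points.

We have obtained a thin $2k$-ring of size $60s$. Enlarging $C_0$ if necessary before $A$ is fixed, we can apply Sec.~\ref{sharp} again. After $9\log_2(1/\delta)$ rounds we have $k=\delta^{-9}$, and the size is still below $L^5$. Each round raises $\lambda$ by $2\delta$. This proves \req{alternative}.

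\subsection{The temperature dependence}

Let $\lambda_c(\delta)$ be the density above which $\G$ has an infinite cluster. By Appendix~\ref{appB}, it stays in a compact subinterval of $(0,\infty)$ as $\delta\to0$.

Condition (a) excludes an infinite cluster. Condition (b) implies one after a further sprinkling, by gluing neighboring rings and using the Peierls estimate as above. It follows from \req{alternative} that (a) holds at $\lambda_c-2\Delta$ and (b) holds at $\lambda_c+2\Delta$.

At a fixed temperature, apply \req{upper} with $\lambda=\lambda_c-3\Delta$ and \req{lower} with $\lambda=\lambda_c+3\Delta$. By \req{units},
\be
\left|\ln g+\lambda_c(\delta)^{1/3}\,b\right|\le Cb\,\delta\ln(1/\delta)
\label{final}
\ee
whenever
\be
C_1\delta^{-2}\ln^2(1/\delta)\le b\le c_1\delta^{-3},
\label{window}
\ee
where $C_1$ and $c_1$ are chosen to ensure \req{range}.

The value $b=\delta^{-5/2}$ is allowed both for $\delta$ and for $\delta/2$. Since $g$ does not depend on $\delta$, \req{final} gives $|\lambda_c(\delta)-\lambda_c(\delta/2)|\le C\delta\ln(1/\delta)$. Summing over successive halvings, we see that
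\be
\lambda_*=\lim_{\delta\to0}\lambda_c(\delta)
\label{limit}
\ee
exists, and that \req{final} holds with $\lambda_*$ in place of $\lambda_c(\delta)$.

Finally, for large $b$, take the smallest $\delta$ allowed by \req{window}. It is of order $b^{-1/2}\ln b$, so
\be
\left|\ln g+\lambda_*^{1/3}b\right|\le Cb^{1/2}\ln^2b .
\ee
Since $\lambda_*^{1/3}b=(T_*/T)^{1/3}$, this is \req{main}.

\section{Conclusions}
\label{concl}

In two dimensions, occupation correlations of all orders are absorbed into the single constant $T_*$, up to the remainder in \req{main}. No term proportional to $T^{-\mu}$ with $1/6<\mu<1/3$ can appear in the exponent, and this includes the term in \req{old}. Because \req{dirichlet} is monotone in the weights, the conclusion is unchanged if the forward and backward rates of each pair are multiplied by a common factor bounded above and below by powers of $T$.

The result has limitations. It is asymptotic, the constants in the proof are very large, and it does not address fits over a finite range of temperature. We expect the true remainder to be logarithmic, but we have not proved this. The power $1/6$ reflects the logarithmic gain in \req{talagrand} and is not a prediction of a new term. Section~\ref{perc} uses the intersection of planar curves, so the three-dimensional formula of Ref.~\onlinecite{AA} is not decided here. Coulomb interactions are also outside our model.

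\appendix

\section{The first ring}
\label{appA}

We show that long paths either have a shape from which rings can be built, or are too tortuous to fit in the plane. The idea comes from Ref.~\onlinecite{BR}; see also Ref.~\onlinecite{AB}. Here we must also keep the number of gluings bounded. Paths are self-avoiding in $\G$, and distances are taken in the maximum norm.

Put $M=2^{30}$. For a scale $S\in[L,L^4]$ that is a power of $2$, draw a grid of mesh $\zeta=S/(4M)$ through pixel centers. A \emph{$w$-crossing} is a curve of diameter at most $4S$ that joins two parallel grid lines at distance $w$ and stays between them. We take $S/2\le w\le S$. The crossing is
\begin{itemize}
\item \emph{flat} if it also stays between two perpendicular grid lines at distance $w-\zeta$;
\item \emph{skew} if its endpoints are offset along the two lines by at least $w/2$.
\end{itemize}
A \emph{pattern} specifies the grid lines and, in the skew case, the grid intervals containing the endpoints. It \emph{occurs} if a portion of some path is such a crossing. A square of side $6S$ meets a bounded number of patterns. Let $\eta$ be a small constant, chosen below.

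\emph{Case 1: at some scale, some pattern has probability at least $\eta$.} For a flat pattern, take horizontal crossings of $[0,w]\times[0,w-\zeta]$ and of its translate by $(\zeta,0)$. Both meet any vertical crossing of $[\zeta,w]\times[0,w]$, which is a rotated copy of the same pattern. Repeating this gives a connected horizontal chain of any length.

For a skew pattern between vertical lines, take its translates by $(0,j\zeta)$ and their mirror images in the midline of the strip. The $j$th translate meets the $j'$th image whenever $|j-j'|\le1$, because their endpoints have opposite orders on the two lines. This gives a connected vertical chain.

In either case the chain lies within $10S$ of a straight line. Put $s=1000S$, and place four chains of length $3.2s$ symmetrically along the sides of the square $\|x\|=1.5s$. They cross near the corners and surround the inner square of the thin annulus. They use a bounded number of patterns, so by Harris' inequality all occur with probability at least $\eta^C$. A bounded number of gluings joins them into a thin $1$-ring. After one sprinkling, such a ring therefore has probability at least $\delta^{C_0}$.

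\emph{Case 2: at all these scales, every pattern has probability less than $\eta$.} We show that (a) holds.

Consider a curve stopped when it first reaches distance $2S$ from its start, and suppose it contains no flat or skew crossing. It contains an $S$-crossing. Let $\Gamma$ be any $w$-crossing in it. Since $\Gamma$ is not flat, it contains a $(w-2\zeta)$-crossing $\Gamma'$ in the perpendicular direction. If both remaining parts of $\Gamma$ had diameter less than $w/8$, the endpoints of $\Gamma$ would be offset by more than $w-2\zeta-w/4\ge w/2$, and $\Gamma$ would be skew. So one of these parts has diameter at least $S/16$.

Set that part aside and repeat with $\Gamma'$. The width stays at least $S/2$ for $M$ steps. The curve therefore has $M$ nonoverlapping parts, each of diameter at least $S/16$.

Let $q(u,m)$ be the probability that a given square of side $u$ contains the first vertex of a path that reaches distance $u$ from that vertex using at most $m$ links. Take $S=64u$, and consider a path that reaches distance $2^{10}u=16S$ using at most $Mm$ links. Follow it for a distance $2S$ from its first vertex, and again from its first vertex at distance at least $10S$.

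Each of these two portions either realizes a pattern, or contains $M$ subpaths without common links, each reaching distance $u$ from its start. In the latter case one of the subpaths has at most $m$ links. The squares of side $u$ in which the portions start can be chosen in a bounded number of ways. For each choice, the two portions use disjoint sets of cells. Hence
\be
q(2^{10}u,Mm)\le C\,[\eta+q(u,m)]^2 .
\ee

Choose $\eta\le1/(4C)$. Since $q(L,1)=0$, induction gives $q(L^4,L^9)\le\eta$. But a path stopped on reaching distance $L^4$ has at most $(3L^4/\delta)^2\le L^9$ links, so the restriction on their number is void.

Thus a square of side $L^4$ is the origin of a path reaching distance $L^4$ with probability at most $\eta$. These events are independent for squares more than a fixed number of steps apart. A cluster of diameter $kL^4$, with $k$ large, produces a chain of at least $k/4$ adjacent squares of this kind. For small enough $\eta$, the Peierls estimate gives (a).

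\section{The location of the threshold}
\label{appB}

Join two sites when
\be
\Upsilon_{ij}=r_{ij}+\tfrac12\left(|\epsilon_i|+|\epsilon_j|+|\epsilon_i-\epsilon_j|\right)\le\Upsilon_* .
\ee
For $\Upsilon_*=1$, let $\lambda_0$ be the percolation threshold of this Miller--Abrahams graph, and $\lambda_e$ that of its restriction to $\epsilon>0$. Comparison with overlapping discs gives $0<\lambda_0\le\lambda_e<\infty$. For other $\Upsilon_*$, both thresholds are divided by $\Upsilon_*^3$.

In a link, two consecutive cells on the same side of the Fermi level are excited on opposite sides of the time of their common hop. Two cells on opposite sides of the Fermi level are excited simultaneously. So \req{cost} implies $\Upsilon_{ij}\le1+C\delta$ for consecutive representatives, and $\liminf_{\delta\to0}\lambda_c(\delta)\ge\lambda_0$.

Conversely, fix $\lambda>\lambda_e$ and $\Upsilon_*<1$ with $\lambda\Upsilon_*^3>\lambda_e$, and fix a large $k$. As $\delta\to0$, a square of side $L^4$ meets an infinite cluster of sites with $\epsilon>0$ with probability tending to one. Take a path of this cluster from the square to distance $2kL^4$, and erase loops so that no cell is repeated. It has at most $Ck^2L^8\delta^{-4}$ steps.

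After a sprinkling, every stretch of the path that visits $\ell$ distinct pixels meets a soft pixel, except with probability $Ck^2L^8\delta^{-4}e^{-2\delta^{-4}}\to0$. With increasing times, the pieces between soft pixels are links, since $\Upsilon_*+2\delta\le1$. So (a) fails at $\lambda+\delta$, and by \req{alternative} the graph $\G$ percolates at $\lambda+\Delta+2\delta$. Hence $\limsup_{\delta\to0}\lambda_c(\delta)\le\lambda_e$. In particular,
\be
\lambda_0\le\lambda_*\le\lambda_e .
\ee

\end{document}
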